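\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hmarginratio=1:1,hscale=0.75]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Formation of the hidden singularity]{Formation of the hidden singularity in a thin film equation for epitaxial growth on a vicinal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourth-order degenerate parabolic equation, gradient flow, Radon measure, loss of positivity, Dirac mass, critical exponent}

\begin{abstract}
We study the periodic problem
\[
w_t=[(w_{hh}+c_0)^{-p}]_{hh},\qquad w(0)=w^0,\qquad p>1.
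\]
For $p=3$ it describes the slope $u=(w_{hh}+c_0)^{-1}$ of a vicinal crystal surface, and Gao, Liu, Lu and Xu constructed global solutions in which $w_{hh}$ is allowed to have a singular part. We prove that the flow does create a singular part, and that $p=2$ is the threshold. If $p>2$, every datum in an open dense set, which contains analytic data with positive slope, produces a Dirac mass on an interval of times. If $p\le2$, the slope is positive and the singular part vanishes at almost every time. Both results come from a new $L^3_tW^{2,\infty}_h$ estimate for $u^p$. For $p>2$ we also find the law of motion of a Dirac mass, which shows that $W^{2,\infty}$ cannot be replaced by $C^2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A vicinal crystal surface is a staircase of atomic steps, and it relaxes by exchanging atoms between steps and terraces \cite{BCF}. Suppose that this exchange is limited by attachment and detachment at the step edges. Then the slope $u$ of a monotone periodic step train, as a function of the height $h$, obeys
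\begin{equation}\label{ueq}
u_t=-u^2(u^3)_{hhhh};
\end{equation}
see \textsc{Ozdemir, Zangwill} \cite{OZ} and \textsc{Al Hajj Shehadeh, Kohn and Weare} \cite{AKW}. The function $1/u$ is the terrace width per unit height, and its integral $c_0$ is the length of one period. The equation degenerates at $u=0$ and has no maximum principle. Whether a positive slope stays positive is one of the open questions about this model that go back to \textsc{Kohn} \cite{Kohn}; see \cite{GLL,GLLX}.

\textsc{Gao, Liu and Lu} \cite{GLL} constructed weak solutions that are positive almost everywhere, and \textsc{Liu and Xu} \cite{LX} treated higher dimensions. \textsc{Gao, Liu, Lu and Xu} \cite{GLLX} put $1/u=w_{hh}+c_0$ and wrote \eqref{ueq} as an $L^2$ gradient flow, namely the case $p=3$ of
\begin{equation}\label{maineq}
w_t=[(w_{hh}+c_0)^{-p}]_{hh},\qquad w(0)=w^0 .
\end{equation}
Their main theorem gives a global solution for each datum in the domain of the sub-differential. For this solution $w_{hh}$ is a measure, and \eqref{maineq} holds with its absolutely continuous part. They call the remaining part a hidden singularity. A Dirac mass in it would be a flat facet of the crystal.

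That theorem neither excludes a singular part nor shows that the flow creates one. Positivity has since been proved for small data \cite{GM} (see also \cite{FGMP}), and for a model with an additional logarithmic energy \cite{GJLW}. The simulations of \eqref{ueq} in \cite{GJLW} show a close approach to zero followed by recovery. To our knowledge, no periodic solution of \eqref{ueq} with positive initial slope has been shown to reach zero.

We prove that the slope can reach zero in finite time and that Dirac masses do form. We work with \eqref{maineq} for all $p>1$, in order to locate the exponent at which this begins.

\subsection{Formal observations and abstract setup}
Let $\T=\R/\mathbb Z$, and fix $p>1$ and $c_0>0$. Let $U$ be the space of functions in $L^2(\T)$ with mean zero, and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$. Set
\[
\K:=\{w\in U:\ \mu:=w_{hh}+c_0\ \text{is a nonnegative measure}\}.
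\]
For $w\in\K$ we use the Lebesgue decomposition of $\mu$ and the notation
\[
\mu=g\dd h+\nu,\qquad v:=g^{-p},\qquad n:=1+\frac1p .
\]
Thus $\mu(\T)=c_0$, the slope is $u=1/g$, and $v=u^p$. Decorations on $w$, such as $w_k$ or $w^*$, are inherited by $\mu,g,\nu,v$. Smooth positive solutions of \eqref{maineq} satisfy
\begin{equation}\label{veq}
g_t=v_{hhhh},\qquad\text{that is,}\qquad v_t=-p\,v^nv_{hhhh}.
\end{equation}

\medskip
\noindent{\bf Observation 1.} The energy $\frac1{p-1}\int g^{1-p}$ decreases when singular mass is turned into density. Only the zeros of $v$ can resist this, so the gradient flow should satisfy $v\nu=0$. The time-independent example in \cite{GLLX}, a constant plus a Dirac mass, satisfies $w_t=v_{hh}$ but not $v\nu=0$. It is therefore not an equilibrium of the flow.

\medskip
\noindent{\bf Observation 2.} For $E:=\frac12\|v_{hh}\|^2$, equation \eqref{veq} gives $E'=-p\int v^nv_{hhhh}^2$. Since $v^{1-n}=g$,
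\[
\Big(\int_\T\sqrt v\,|v_{hhhh}|\dd h\Big)^2\le c_0\int_\T v^nv_{hhhh}^2\dd h=-\frac{c_0}{p}E'.
\]
We shall see that the left side controls $\|v_{hh}\|_{L^\infty}^3$, because $v\ge0$. We shall also see that a time-averaged form of this bound survives when $\nu\neq0$.

\medskip
\noindent{\bf Observation 3.} The mass $\int_{-r}^r(\delta+h^2)^{-1/p}\dd h$ of a parabolic well stays bounded as $\delta\to0$ exactly when $p>2$. For $p\le 2$, then, a well can hold any amount of mass without touching zero. For $p>2$ a narrow well holds little mass, and any excess must be singular.

\begin{defn}\label{defsol}
Let $w^0\in\K$. A solution of \eqref{maineq} is a function $w\in C([0,\infty);U)\cap W^{1,\infty}_{\rm loc}((0,\infty);U)$ with values in $\K$ such that $w(0)=w^0$ and, for a.e.\ $t>0$,
\[
v(t)\in H^2(\T),\qquad w_t=v_{hh},\qquad \int_\T v(t)\dd\nu(t)=0 .
\]
\end{defn}

Every $w^0\in\K$ has a unique solution, and for $p=3$ it agrees with that of \cite{GLLX} whenever the latter is defined (Theorem \ref{thexist}). Our main results are the following.
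\begin{enumerate}[(a)]
\item For all $p>1$ we have $v\in L^3_{\rm loc}((0,\infty);W^{2,\infty}(\T))$. If $p\le2$, then $v>0$ and $\nu=0$ at almost every time (Theorem \ref{threg}).
\item If $p>2$, then Dirac masses form, with approximately prescribed number, positions and sizes, and their formation is stable under perturbation of the data (Theorem \ref{thform}).
\item If $p>2$, a single nondegenerate Dirac mass $m\delta_\xi$ persists for a positive time and moves by the law $m\dot\xi=v_{hh}(\xi^-)-v_{hh}(\xi^+)$ (Theorem \ref{thmove}).
\item If $p>2$, the data that produce a Dirac mass on a time interval contain an open dense subset of $\K$. Every smooth positive slope can be made to reach zero by an arbitrarily small $L^1$ perturbation of $1/u$ (Corollary \ref{cormain}).
\end{enumerate}
In particular, \eqref{ueq} does not preserve positivity.

\subsection{Overview of the method and related work}
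We do not construct a blow-up profile. We start from a reference datum that already has a Dirac mass at the bottom of a parabolic well, and we show that its solution dissipates almost no energy near the well. By the stability of convex gradient flows, the same is true after a short time for all nearby data, including smooth ones. A minimum principle for $v_{hh}$ then shows that the well is uniformly convex at most times, and Observation 3 forces the excess mass to be a Dirac mass.

The gradient flow formulation is due to \cite{GLLX}. The condition that $\nu$ live on the zero set appears in the weak formulation of \cite{LX}, and measure-valued solutions of a related exponential model are studied in \cite{LX0,GLL2}. Given these ideas, the existence theory below is routine. The new ingredients are Lemmas \ref{lemavg} and \ref{lemineq} and their use in Sections \ref{secreg} and \ref{secform}.

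Equation \eqref{veq} is the modified lubrication equation of \textsc{Bertozzi} \cite{Ber}. Using formal expansions and simulations, she found a transition from finite-time to infinite-time singularities at $n=3/2$. This is our threshold $p=2$, and (d) proves finite-time touchdown, without forcing, for all $1<n<3/2$. For $n\ge5/3$, touchdown is excluded by the $H^2$ bound and the conservation of mass, in the manner of \textsc{Bernis and Friedman} \cite{BF}; see \cite{Ber}. Recently \textsc{Hilder and Jansen} \cite{HJ} proved rupture for a different equation, $v_t+(v^nv_{xxx})_x=0$ with $0<n<1$. Their modulation argument also gives the rate and profile of touchdown, which ours does not.

Two questions remain open. For $3/2<p\le2$ we do not exclude zeros of $v$ on a null set of times. For $p>2$ we do not know whether the singular part of every solution is purely atomic.

Section \ref{secexist} constructs the solution and estimates its dissipation. Section \ref{secreg} proves (a), Section \ref{secform} proves (b), and Section \ref{secmove} proves (c) and (d).

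\subsection{Preliminaries}
Let $\Gamma(h)=-\frac12(h^2-h+\frac16)$ on $[0,1]$, extended periodically. Then $\Gamma''=\delta_0-1$ and $\|\Gamma\|^2=1/720$. For $w\in\K$ we have $w=\Gamma*\mu$. Hence $\|w\|\le c_0\|\Gamma\|$, the set $\K$ is closed, and convergence in $\K$ is the same as weak-$*$ convergence of $\mu$.

We use two classical results.

\medskip
\noindent{\bf (B)} \cite[Theorems 3.1 and 3.2]{Bre}. Let $\phi$ be proper, convex and lower semi-continuous on a Hilbert space. Suppose that $0\in\pd\phi(0)$ and that $A=\pd\phi$ is single-valued on its domain. For each $w^0\in\overline{D(\phi)}$, the problem $w_t=-Aw$, $w(0)=w^0$, has a unique solution that is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. The distance between two solutions is nonincreasing. For every $t>0$ we have $w(t)\in D(A)$, the right derivative of $w$ is $-Aw(t)$, and $\|Aw(t)\|\le\|w^0\|/t$. The map $t\mapsto Aw(t)$ is right-continuous with nonincreasing norm, and $\phi(w(s))-\phi(w(t))=\int_s^t\|Aw\|^2$. If $w^0\in D(A)$, the statements about $w$ and $Aw$ extend to $t=0$.

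\medskip
\noindent{\bf (L)} \cite[Theorem 8.1.1]{Lun}. Let $X\hookrightarrow Y$ be a dense embedding of Banach spaces, let $\mathcal O\subset X$ be open, and let $\mathcal F:\mathcal O\to Y$ be smooth. Suppose that each $\mathcal F'(f)$, as an operator in $Y$ with domain $X$, generates an analytic semigroup and has graph norm equivalent to the norm of $X$. Then for each $f_0\in\mathcal O$ the problem $f_t=\mathcal F(f)$, $f(0)=f_0$, has a solution in $C([0,\delta];\mathcal O)\cap C^1([0,\delta];Y)$ for some $\delta>0$.

\section{Existence result and dissipation estimates}\label{secexist}

\subsection{The sub-differential}
Let $\Phi(x)=x^{1-p}/(p-1)$, with $\Phi(0)=+\infty$. Define $\phi(w)=\int_\T\Phi(g)\dd h$ for $w\in\K$, and $\phi=+\infty$ on $U\setminus\K$.

\begin{lem}\label{lemsub}
The functional $\phi$ is proper, convex and lower semi-continuous, and $\overline{D(\phi)}=\K$. A function $w\in\K$ lies in $D(\pd\phi)$ if and only if $v\in H^2(\T)$ and $\int v\dd\nu=0$. In that case $\pd\phi(w)=\{-v_{hh}\}$.
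\end{lem}

\begin{proof}
Convexity is clear, and $(1-\vep)w\in D(\phi)$ for every $w\in\K$. Let $\rho_\vep$ be a standard mollifier. Since $\Phi$ is decreasing and convex, $\int\Phi(\mu*\rho_\vep)\le\phi(w)$. Since $\mu*\rho_\vep\to g$ a.e., Fatou's lemma gives $\phi(w)=\sup_\vep\int\Phi(\mu*\rho_\vep)$. Each of these integrals is lower semi-continuous on $\K$, again by Fatou's lemma, and hence so is $\phi$.

Every element of $U$ has the form $V_{hh}$ with $V\in H^2(\T)$, where $V$ is determined up to a constant. For $\tilde w\in\K$ we have $\langle V_{hh},\tilde w\rangle=\int V\dd\tilde\mu-c_0\int V$. So $-V_{hh}\in\pd\phi(w)$ exactly when $\mu$ minimizes
\[
\mathcal J(\tilde\mu)=\int_\T\Phi(\tilde g)\dd h+\int_\T V\dd\tilde\mu
\]
among nonnegative measures of mass $c_0$. If $V\ge0$, pointwise minimization gives
\begin{equation}\label{young}
\mathcal J(\tilde\mu)\ge\frac p{p-1}\int_\T V^{1-1/p}\dd h,
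\end{equation}
with equality if and only if $\tilde g=V^{-1/p}$ a.e.\ and $\int V\dd\tilde\nu=0$. Taking $V=v$ shows that the stated conditions are sufficient.

Conversely, let $-V_{hh}\in\pd\phi(w)$. By monotone convergence and continuity, we can choose the constant so that $V\ge0$, $\int V^{-1/p}\le c_0$, and either $\int V^{-1/p}=c_0$ or $\min V=0$. Let $h_0$ be a minimum point of $V$. The measure $V^{-1/p}\dd h+(c_0-\int V^{-1/p})\delta_{h_0}$ gives equality in \eqref{young}, and therefore so does the minimizer $\mu$. Thus $v=V$ and $\int v\dd\nu=0$.
\end{proof}

\begin{lem}\label{lemcont}
Let $w_k\in D(\pd\phi)$, $w_k\to w$ in $U$ and $\sup_k\|(v_k)_{hh}\|<\infty$. Then $w\in D(\pd\phi)$, $\phi(w_k)\to\phi(w)$, and $v_k\to v$ weakly in $H^2$ and strongly in $C^1$.
\end{lem}

\begin{proof}
The graph of $\pd\phi$ is closed under strong convergence in the first variable and weak convergence in the second. Since $\pd\phi$ is single-valued, $w\in D(\pd\phi)$ and $(v_k)_{hh}\rightharpoonup v_{hh}$. The sub-differential inequality gives $|\phi(w_k)-\phi(w)|\le C\|w_k-w\|$. The means of $v_k$ converge as well, because
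\[
c_0\int_\T v\dd h=\int_\T v\dd\mu-\langle v_{hh},w\rangle=(p-1)\phi(w)-\langle v_{hh},w\rangle. \qedhere
\]
\end{proof}

\subsection{Existence and stability}

\begin{thm}\label{thexist}
Let $p>1$. For every $w^0\in\K$ there is a unique solution of \eqref{maineq}. It has the following properties.
\begin{enumerate}[(i)]
\item For every $t>0$, $w(t)\in D(\pd\phi)$ and the right derivative of $w$ is $v_{hh}(t)$. The map $t\mapsto v(t)$ is continuous in $C^1$ and right-continuous in $H^2$, and $E(t)=\frac12\|v_{hh}(t)\|^2$ is nonincreasing. All this extends to $t=0$ if $w^0\in D(\pd\phi)$.
\item If $w_k$ are solutions with $w_k(0)\to w^0$, then $v_k(t)\to v(t)$ strongly in $H^2$ at every $t>0$ where $E$ is continuous.
\item $\min_\T v(t)\ge c_0^{-p}-c_0/(360\,t)$. In particular $v>0$ and $\nu=0$ for $t>c_0^{p+1}/360$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lemsub}, Definition \ref{defsol} describes the gradient flow of $\phi$. So existence, uniqueness and (i) follow from (B) and Lemma \ref{lemcont}.

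For (ii), (B) and Lemma \ref{lemcont} give $v_k(t)\rightharpoonup v(t)$ in $H^2$ and $\phi(w_k(t))\to\phi(w(t))$ for all $t>0$. Hence $\int_s^tE_k\to\int_s^tE$ for $0<s<t$. By monotonicity, $\limsup_kE_k(t)\le E(s)$. Letting $s\uparrow t$ gives convergence of the norms, and so strong convergence.

For (iii), we have $|v-\int v|=|\Gamma*v_{hh}|\le\|\Gamma\|\,\|w^0\|/t\le c_0/(720\,t)$. Also $\max v\ge c_0^{-p}$, since $\int g\le c_0$.
\end{proof}

For $p=3$, the functional in \cite{GLLX} is $\phi$ plus the indicator of the ball $\{|w_{hh}|(\T)\le2c_0+1\}$. This ball contains $\K$, so the two flows coincide.

\subsection{The dissipation measure}
Fix a solution. For $s,t>0$ define
\begin{align*}
\Theta(s,t)&:=-\big(v(s)-v(t)\big)\big(\mu(s)-\mu(t)\big)\\
&\phantom{:}=\big(v(s)-v(t)\big)\big(g(t)-g(s)\big)\dd h+v(s)\nu(t)+v(t)\nu(s).
\end{align*}
The second line uses $v\nu=0$ and shows that $\Theta(s,t)$ is a nonnegative measure. Put
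\[
y:=g^{(1-p)/2}=v^{(p-1)/(2p)},\qquad k_p:=\frac{4p}{(p-1)^2}.
\]
For numbers $g_0,g_1>0$, with corresponding $v_i$ and $y_i$, we have
\begin{align}
(v_0-v_1)(g_1-g_0)&\ge k_p(y_0-y_1)^2,\label{el1}\\
(v_0-v_1)(g_1-g_0)&\ge v_0(\sqrt{g_0}-\sqrt{g_1})^2.\label{el2}
\end{align}
The first is the Cauchy--Schwarz inequality for $\int_{g_0}^{g_1}x^{-(p+1)/2}\dd x$. The second follows from $|v_0-v_1|\ge v_0|g_0-g_1|/\max(g_0,g_1)$, which holds because $p\ge1$.

Let $0<t_1<t_2$, where $t_1=0$ is also allowed if $w^0\in D(\pd\phi)$. For a closed set $J\subset\T$ define
\begin{equation}\label{defR}
R_J(t_1,t_2):=E(t_1)-E(t_2)-\frac{k_p}{t_2-t_1}\int_{\T\setminus J}\big(y(t_2)-y(t_1)\big)^2\dd h .
\end{equation}
This quantity bounds the dissipation inside $J$. It depends only on $v(t_1)$ and $v(t_2)$, and does so continuously in $H^2$.

\begin{lem}\label{lemdiss}
We have
\begin{equation}\label{locdiss}
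0\le\limsup_{\sigma\downarrow0}\frac1{\sigma^2}\int_{t_1}^{t_2}\Theta(t,t+\sigma)(J)\dd t\le R_J(t_1,t_2).
\end{equation}
Moreover, $v$ is smooth on the open set $\{t>0,\ v>0\}$, and
\begin{equation}\label{wdiss}
p\int_{t_1}^{t_2}\!\!\int_{\{v(t)>0\}}v^nv_{hhhh}^2\dd h\dd t\le E(t_1)-E(t_2).
\end{equation}
\end{lem}

\begin{proof}
For $\sigma>0$ and a.e.\ $t$,
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12\|w(t+\sigma)-w(t)\|^2=-\Theta(t,t+\sigma)(\T).
\]
Integrate, and use the right differentiability of $w$ at $t_1$ and $t_2$. This gives
\begin{equation}\label{total}
\lim_{\sigma\downarrow0}\frac1{\sigma^2}\int_{t_1}^{t_2}\Theta(t,t+\sigma)(\T)\dd t=E(t_1)-E(t_2).
\end{equation}
By \eqref{el1} and Jensen's inequality,
\[
\frac1{\sigma^2}\int_{t_1}^{t_2}\Theta(t,t+\sigma)(\T\setminus J)\dd t\ge\frac{k_p}{t_2-t_1}\int_{\T\setminus J}\Big(\int_{t_1}^{t_2}\frac{y(t+\sigma)-y(t)}\sigma\dd t\Big)^2\dd h .
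\]
Since $y$ is continuous, the inner integral tends uniformly to $y(t_2)-y(t_1)$. Subtracting from \eqref{total} proves \eqref{locdiss}.

From \eqref{el1} and \eqref{total} we also get $k_p\iint y_t^2\le E(t_1)-E(t_2)$. On $\{v>0\}$ we have $\nu=0$, so $g_t=v_{hhhh}$ in distributions, and $g$ and $v$ are smooth functions of $y$. Hence $v_t,v_{hhhh}\in L^2_{\rm loc}$ there, equation \eqref{veq} holds, and $k_py_t^2=pv^nv_{hhhh}^2$. This proves \eqref{wdiss}. The bounds $v\in L^\infty_tH^2_h$ and $v_t\in L^2$ make $v$ locally H\"older continuous on this set. Interior regularity for linear uniformly parabolic equations, applied repeatedly to \eqref{veq}, then gives smoothness.
\end{proof}

Estimate \eqref{wdiss} says nothing about the zero set. To include it we use the time averages
\[
f_\tau(t):=\frac1\tau\int_t^{t+\tau}v(s)\dd s\ge0,\qquad\text{for which}\qquad \pd_h^4f_\tau(t)=\frac{\mu(t+\tau)-\mu(t)}\tau .
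\]
By right-continuity, $f_\tau(t)\to v(t)$ in $H^2$ as $\tau\downarrow0$, for every $t>0$. If $f\ge0$ and $f''''$ is a finite measure, we write
\[
\Lambda_J(f):=\int_J\sqrt f\dd|f''''| .
\]

\begin{lem}\label{lemavg}
For every closed $J\subset\T$,
\[
\limsup_{\tau\downarrow0}\int_{t_1}^{t_2-\tau}\Lambda_J(f_\tau(t))^2\dd t\le6c_0R_J(t_1,t_2).
\]
\end{lem}

\begin{proof}
Fix $t$ and $\tau$. Let $\lambda=\mu(t)+\mu(t+\tau)$, and write $\mu(t+\tau)-\mu(t)=\theta\lambda$ with $|\theta|\le1$. We claim that for every $s>0$,
\begin{equation}\label{hell}
v(s)\,\theta^2\lambda\le4\Theta(s,t)+4\Theta(s,t+\tau).
\end{equation}
The singular part of the left side is at most $v(s)\nu(t)+v(s)\nu(t+\tau)$, so the claim holds for the singular parts. For the densities, put $g_0=g(t)$ and $g_1=g(t+\tau)$. Then
\[
\frac{(g_1-g_0)^2}{g_0+g_1}\le2(\sqrt{g_1}-\sqrt{g_0})^2\le4\big(\sqrt{g(s)}-\sqrt{g_0}\big)^2+4\big(\sqrt{g(s)}-\sqrt{g_1}\big)^2,
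\]
and \eqref{el2} gives \eqref{hell}.

Now average \eqref{hell} over $s\in(t,t+\tau)$. Since $\lambda(\T)=2c_0$, the Cauchy--Schwarz inequality yields
\[
\Lambda_J(f_\tau(t))^2\le\frac{2c_0}{\tau^2}\int_Jf_\tau(t)\,\theta^2\dd\lambda
\le\frac{8c_0}{\tau^3}\int_0^\tau\big[\Theta(t,t+\sigma)+\Theta(t+\tau-\sigma,t+\tau)\big](J)\dd\sigma .
\]
Integrate over $t\in(t_1,t_2-\tau)$ and apply \eqref{locdiss}. The result is at most
\[
\frac{16c_0}{\tau^3}\int_0^\tau\sigma^2\big(R_J(t_1,t_2)+o(1)\big)\dd\sigma=\frac{16}3c_0R_J(t_1,t_2)+o(1).\qedhere
\]
\end{proof}

\section{Regularity, and absence of the singular part for $p\le2$}\label{secreg}

\subsection{An inequality for nonnegative functions}

\begin{lem}\label{lemineq}
Let $f\ge0$ on $\T$, and suppose that $f''''$ is a finite measure. Put
\[
Z:=\|f''\|_{L^\infty},\qquad P:=f'f'''-\tfrac12(f'')^2 .
\]
\begin{enumerate}[(i)]
\item $Z^{3/2}\le8\Lambda_\T(f)$.
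\item Let $J=[\alpha,\beta]$ and $\kappa>0$. Suppose that $f''(\alpha)\ge\kappa$ and $f''(\beta)\ge\kappa$, that $P\le-\kappa^2$ on a subset of $J$ of positive measure, and that $4\sqrt Z\,\Lambda_J(f)\le\kappa^2$. Then $f''\ge\kappa$ on $J$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf Step 1. Oscillation of $P$.}
The function $f''$ is Lipschitz, $f'''$ and $P$ have bounded variation, and $P'=f'f''''$ as measures. Since $0\le f(h)+f'(h)x+Zx^2/2$ for all $x\in\R$, we have Glaeser's inequality $|f'|^2\le2Zf$ \cite{Gla}. Therefore
\begin{equation}\label{osc}
|P'|(J)\le\sqrt{2Z}\,\Lambda_J(f).
\end{equation}
At a local extremum $\gamma$ of $f''$, the number $0$ lies between $f'''(\gamma^-)$ and $f'''(\gamma^+)$. Hence
\begin{equation}\label{between}
-\tfrac12f''(\gamma)^2\ \text{ lies between }P(\gamma^-)\text{ and }P(\gamma^+).
\end{equation}

{\bf Step 2. Negative minima of $f''$.}
Suppose that $f''\ge0$ at both ends of an interval $J$, and that $f''$ has a local minimum $-b<0$ at an interior point $\gamma$. We claim that
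\begin{equation}\label{concave}
b^{3/2}\le4\Lambda_J(f).
\end{equation}
After a reflection we may assume $f'(\gamma)\le0$. Let $\gamma_1\in J$ be the first point to the right of $\gamma$ at which $f''=-b/2$. On $[\gamma,\gamma_1]$ we have $f'(h)\le-\frac b2(h-\gamma)$. Since $f(\gamma_1)\ge0$, it follows that
\[
f(h)\ge\frac b4\big[(\gamma_1-\gamma)^2-(h-\gamma)^2\big]\ge\frac b4(\gamma_1-h)^2 .
\]
By Taylor's formula and $f'''(\gamma^-)\le0$,
\[
\frac b2=f''(\gamma_1)-f''(\gamma)\le\int_{[\gamma,\gamma_1)}(\gamma_1-h)\dd|f''''|\le\frac2{\sqrt b}\,\Lambda_J(f).
\]
This is \eqref{concave}.

{\bf Step 3. Proof of (i).}
Assume that $f$ is not constant, and let $b=-\min f''>0$ and $\Lambda=\Lambda_\T(f)$. Step 2, applied on a period that starts where $f''\ge0$, gives $b^{3/2}\le4\Lambda$. Apply \eqref{between} at a minimum of $f''$ and at a maximum of $|f''|$. With \eqref{osc} this gives $Z^2\le b^2+2\sqrt{2Z}\,\Lambda$. If $8\Lambda<Z^{3/2}$, the right side is at most $(2^{-4/3}+\sqrt2/4)Z^2<Z^2$, a contradiction.

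{\bf Step 4. Proof of (ii).}
By \eqref{osc}, the one-sided limits of $P$ inside $J$ are at most $-\kappa^2+\frac{\sqrt2}4\kappa^2<-\kappa^2/2$. If $\min_Jf''<\kappa$, the minimum is attained at an interior point $\gamma$, and \eqref{between} gives $|f''(\gamma)|>\kappa$. So $f''(\gamma)=-b$ with $b>\kappa$. Since $Z\ge\kappa$, \eqref{concave} gives $b^{3/2}\le\kappa^2/\sqrt Z\le\kappa^{3/2}$, a contradiction.
\end{proof}

\subsection{The regularity theorem}

\begin{thm}\label{threg}
Let $p>1$ and $w^0\in\K$. For every $t_1>0$, and for $t_1=0$ if $w^0\in D(\pd\phi)$,
\begin{equation}\label{W2inf}
\int_{t_1}^\infty\|v_{hh}(t)\|_{L^\infty}^3\dd t\le384\,c_0E(t_1).
\end{equation}
Moreover, the following hold.
\begin{enumerate}[(i)]
\item If $p\le2$, there is an open set of times, of full measure in $(0,\infty)$, on which $v>0$, $\nu=0$, and $w$ is a classical solution of \eqref{maineq}.
\item If $p>2$, then for a.e.\ $t$ the set $\{v(t)=0\}$, which carries $\nu(t)$, has zero $(1-2/p)$-dimensional Hausdorff measure.
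\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lemineq}(i) and the convergence $f_\tau(t)\to v(t)$ give
\[
\|v_{hh}(t)\|^3_{L^\infty}\le64\liminf_{j\to\infty}\Lambda_\T(f_{1/j}(t))^2 .
\]
Fatou's lemma and Lemma \ref{lemavg} with $J=\T$ now prove \eqref{W2inf}.

Fix a time at which $v_{hh}$ is bounded and $v$ has a zero. Let $d(h)$ be the distance from $h$ to the zero set. Since $v_h=0$ at each zero, $v\le Cd^2$. Hence
\[
\int_\T d^{-2/p}\dd h\le C\int_\T g\dd h<\infty .
\]
This is impossible if $p\le2$, so (i) follows from the continuity of $v$ and Lemma \ref{lemdiss}. If $p>2$, it gives $|\{d<r\}|=o(r^{2/p})$ as $r\to0$. The zero set can then be covered by $o(r^{2/p-1})$ intervals of length $r$, which proves (ii).
\end{proof}

\section{Formation of Dirac masses for $p>2$}\label{secform}

From now on $p>2$.

\begin{defn}\label{defmodel}
A function $w^*\in\K$ is a model datum with sites $h_1,\dots,h_N$ and masses $m_1,\dots,m_N>0$ if
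\[
\mu^*=(v^*)^{-1/p}\dd h+\sum_{i=1}^Nm_i\delta_{h_i},
\]
where $v^*\in C^\infty(\T)$ is positive away from the sites, and $v^*=\frac{a_i}2(h-h_i)^2$ near $h_i$ for some $a_i>0$.
\end{defn}

The function $(v^*)^{-1/p}$ is integrable because $p>2$. Multiplying $v^*$ by a constant, we see that model data exist for any distinct sites and any masses with $\sum m_i<c_0$. They lie in $D(\pd\phi)$ by Lemma \ref{lemsub}.

\begin{thm}\label{thform}
Let $p>2$, let $w^*$ be a model datum, and let $\vep\in(0,1)$. There are $T\in(0,\vep)$ and a neighborhood $\mathcal N$ of $w^*$ in $\K$ with the following property. For every $w^0\in\mathcal N$ there is a set $S\subset(0,T)$ with $|S|\ge(1-\vep)T$ such that, for $t\in S$,
\[
\nu(t)=\sum_{i=1}^Nm_i(t)\delta_{h_i(t)},\qquad m_i(t)>0,\qquad|m_i(t)-m_i|<\vep,\qquad|h_i(t)-h_i|<\vep .
\]
For these $t$, the function $v(t)$ is bounded above and below by positive multiples of $\dist(\cdot,\{h_1(t),\dots,h_N(t)\})^2$.
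\end{thm}

\begin{proof}
We may assume $\vep<\min m_i$. Choose $r\in(0,\vep)$ so small that the intervals $J_i=[h_i-2r,h_i+2r]$ are disjoint, $v^*$ is quadratic on a neighborhood of each of them, and
\begin{equation}\label{smallwell}
\int_{-r}^r\Big(\frac{a_i}4x^2\Big)^{-1/p}\dd x<\frac\vep4\qquad\text{for all }i.
\end{equation}
Put $I_i=[h_i-r,h_i+r]$, $J=\bigcup J_i$ and $\Omega=\T\setminus J$. Bars will denote the quantities of the solution $\bar w$ with datum $w^*$.

\medskip
{\bf Step 1. The reference solution dissipates little in $J$.}
We claim that there is $C_*$ such that, as $t\downarrow0$,
\begin{equation}\label{ref}
\bar E(0)-\bar E(t)<C_*t,\qquad\bar R_J(0,t)=o(t).
\end{equation}
The function $F:=v^*_{hhhh}$ vanishes on $J$. By convexity of the squared norm,
\begin{equation}\label{convE}
\bar E(0)-\bar E(t)\le\langle v^*_{hh}-\bar v_{hh}(t),v^*_{hh}\rangle=\int_\Omega(v^*-\bar v(t))F\dd h .
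\end{equation}
Since $\bar v(t)\to v^*$ uniformly, for small $t$ the function $\bar v(t)$ is bounded away from zero on $\Omega$, and $\bar\nu(t)(\Omega)=0$. On $\Omega$ put
\[
q_t:=\frac{\bar g(t)-g^*}t,\qquad\omega:=p(g^*)^{-p-1}.
\]
The weight $\omega$ is bounded above and below by positive constants. From $\bar\mu(t)-\mu^*=\pd_h^4\int_0^t\bar v$ we get $q_t\to F$ in distributions on $\Omega$. The mean value theorem gives, uniformly on $\Omega$,
\[
v^*-\bar v(t)=(1+o(1))\,t\,\omega q_t,\qquad k_p(\bar y(t)-y^*)^2=(1+o(1))\,t^2\omega q_t^2 .
\]
Insert these in \eqref{convE} and \eqref{defR}, and recall that $\bar R_J\ge0$. We obtain
\[
0\le\frac{\bar R_J(0,t)}t\le\int_\Omega\omega\,q_t(F-q_t)\dd h+o(1)\big(1+\|q_t\|^2_{L^2(\Omega)}\big).
\]
It follows that $q_t$ is bounded in $L^2(\Omega)$. With \eqref{convE}, this gives the first part of \eqref{ref}. It also shows that $q_t\rightharpoonup F$ in $L^2(\Omega)$. By weak lower semi-continuity of $\int\omega q_t^2$, the right side above has upper limit at most $0$. This gives the second part.

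\medskip
{\bf Step 2. A criterion for convexity.}
We claim that there is $\delta>0$ with the following two properties. First, any $f$ with $\|f-v^*\|_{H^2}<2\delta$ is positive outside $\bigcup I_i$. Second, if in addition $f\ge0$, $f''''$ is a finite measure and
\begin{equation}\label{crit}
4\|f''\|_{L^\infty}^{1/2}\Lambda_J(f)\le\tfrac14\min_ia_i^2,
\end{equation}
then $f''\ge a_i/2$ on each $I_i$.

The first property is clear. For the second, note that $f''$ is close to $a_i$ in $L^2(J_i)$. So for small $\delta$ there are $\alpha\in(h_i-2r,h_i-r)$ and $\beta\in(h_i+r,h_i+2r)$ at which $f''\ge a_i/2$. Fix a smooth $\chi\ge0$ supported in $I_i$ with $\int\chi=1$. The function $P$ of Lemma \ref{lemineq} satisfies
\[
\int\chi P\dd h=\int\Big(\frac12\chi''(f')^2-\frac32\chi(f'')^2\Big)\dd h .
\]
The right side is continuous in $f\in H^2$ and equals $-a_i^2/2$ at $f=v^*$. Hence, for small $\delta$, we have $P\le-a_i^2/4$ on a subset of $I_i$ of positive measure. Lemma \ref{lemineq}(ii) on $[\alpha,\beta]$, with $\kappa=a_i/2$, proves the claim.

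\medskip
{\bf Step 3. Choice of $T$ and $\mathcal N$.}
Set $A=18c_0(C_*+1)/\vep$, and choose $\eta>0$ with
\begin{equation}\label{eta}
4(64A)^{1/6}(A\eta)^{1/2}\le\tfrac14\min_ia_i^2 .
\end{equation}
Since $\mu^*$ gives no mass to the endpoints of $I_i$, there is $\delta'>0$ such that
\begin{equation}\label{massclose}
|\mu(I_i)-\mu^*(I_i)|<\vep/4\qquad\text{whenever }w\in\K\text{ and }\|w-w^*\|<2\delta'.
\end{equation}
By Step 1 and Theorem \ref{thexist}(i), we can choose a continuity point $T\in(0,\vep)$ of $\bar E$ such that $\bar E(0)-\bar E(T)<C_*T$, $\bar R_J(0,T)<\eta T$, and
\[
\|\bar v(t)-v^*\|_{H^2}<\delta,\qquad\|\bar w(t)-w^*\|<\delta'\qquad\text{for }0\le t\le T .
\]
Next choose a continuity point $t_1\in(0,\vep T/3)$ of $\bar E$ so small that $\bar R_J(t_1,T)<\eta T$.

Theorem \ref{thexist}(ii) applies at $t_1$, at $T$, and at almost every time in between. So there is a neighborhood $\mathcal N$ of $w^*$ such that every solution with $w^0\in\mathcal N$ satisfies
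\begin{equation}\label{near}
E(t_1)-E(T)<C_*T,\qquad R_J(t_1,T)<\eta T,
\end{equation}
and also $\|v(t)-v^*\|_{H^2}<2\delta$ for all $t\in(t_1,T)$ outside a set of measure at most $\vep T/3$. By the contraction property we may assume further that $\|w(t)-w^*\|<2\delta'$ on $[0,T]$.

\medskip
{\bf Step 4. The excess mass is atomic.}
Let $w^0\in\mathcal N$, and put
\[
L(t):=\liminf_{j\to\infty}\big[\eta\Lambda_\T(f_{1/j}(t))^2+\Lambda_J(f_{1/j}(t))^2\big].
\]
Lemma \ref{lemavg}, Fatou's lemma and \eqref{near} give $\int_{t_1}^TL\dd t\le6c_0(C_*+1)\eta T$. Thus $L\ge A\eta$ on a subset of $(t_1,T)$ of measure at most $\vep T/3$. Define
\[
S:=\{t\in(t_1,T):\ L(t)<A\eta,\ \|v(t)-v^*\|_{H^2}<2\delta\}.
\]
Then $|S|\ge(1-\vep)T$.

Fix $t\in S$. For infinitely many $j$, the function $f=f_{1/j}(t)$ satisfies
\[
\|f-v^*\|_{H^2}<2\delta,\qquad\Lambda_\T(f)^2<A,\qquad\Lambda_J(f)^2<A\eta .
\]
Lemma \ref{lemineq}(i) gives $\|f''\|_{L^\infty}^3\le64A$, so \eqref{crit} follows from \eqref{eta}. Apply Step 2 and let $j\to\infty$. We find that $v_{hh}(t)$ is bounded, that $v(t)>0$ outside $\bigcup I_i$, and that $v_{hh}(t)\ge a_i/2$ a.e.\ on $I_i$.

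Let $h_i(t)$ be the minimum point of $v(t)$ on $I_i$. Then
\begin{equation}\label{quad}
v(t,h)\ge\frac{a_i}4(h-h_i(t))^2\qquad\text{on }I_i .
\end{equation}
By \eqref{smallwell}, both $\int_{I_i}g(t)$ and $\int_{I_i}g^*$ are less than $\vep/4$. Together with \eqref{massclose}, this gives $|\nu(t)(I_i)-m_i|<\vep$. In particular $\nu(t)(I_i)>0$.

Now $\nu(t)$ is carried by the zeros of $v(t)$, and by \eqref{quad} the only possible zero in $I_i$ is $h_i(t)$. Hence $v(t,h_i(t))=0$, and $\nu(t)$ has the stated form. The two-sided bound on $v(t)$ follows from \eqref{quad} and the boundedness of $v_{hh}(t)$.
\end{proof}

\section{Persistence and motion of a Dirac mass}\label{secmove}

\subsection{The law of motion}
Let $\varrho(h)=h(1-h)$, and recall that $1<n<3/2$ when $p>2$. Define
\[
Y:=L^2\big((0,1);\varrho^{-2n}\dd h\big),\qquad X:=\{f\in H^2_0(0,1):\ \varrho^nf''''\in L^2(0,1)\},
\]
with $\|f\|_X=\|f''\|+\|\varrho^nf''''\|$. Let $\mathcal O$ be the set of $f\in X$ such that
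\[
\inf f/\varrho^2>0\qquad\text{and}\qquad m[f]:=c_0-\int_0^1f^{-1/p}\dd h>0 .
\]

\begin{thm}\label{thmove}
Let $p>2$ and $t_0\ge0$. Suppose that $v(t_0,\xi_0+\cdot)\in\mathcal O$ and that $\nu(t_0)$ is a multiple of $\delta_{\xi_0}$. Then there are $\delta>0$ and a $C^1$ curve $\xi$ on $[t_0,t_0+\delta]$, with $\xi(t_0)=\xi_0$, such that $t\mapsto v(t,\xi(t)+\cdot)$ is continuous into $\mathcal O$ and
\begin{equation}\label{law}
\nu(t)=m(t)\delta_{\xi(t)},\qquad m(t)>0,\qquad m(t)\dot\xi(t)=v_{hh}(t,\xi(t)^-)-v_{hh}(t,\xi(t)^+).
\end{equation}
\end{thm}

\begin{proof}
We construct a solution of this form and then use uniqueness.

\medskip
{\bf Step 1. The spaces.}
Functions in $H^2_0$ are $O(\varrho^{3/2})$. So $X\hookrightarrow H^2_0\hookrightarrow Y$, and $X$ is dense in $Y$. For $f\in X$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{third}
|f'''|\le C\|f\|_X\,\varrho^{1/2-n}.
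\end{equation}
Thus $f''$ is H\"older continuous on $[0,1]$ with exponent $3/2-n$, and $X$ embeds compactly in $C^2[0,1]$.

The linear maps $f\mapsto f/\varrho^2$ and $f\mapsto f'/\varrho$ from $X$ to $C[0,1]$ are bounded with respect to the $C^2$ norm. Since $n<3/2$, we have $\varrho\in Y$, so the same is true of $f\mapsto f'\in Y$. Finally, $m[f]$ is a smooth function of $f/\varrho^2$ in the positive cone of $C[0,1]$, because $\varrho^{-2/p}$ is integrable. In particular $\mathcal O$ is open.

\medskip
{\bf Step 2. The equation in the moving frame.}
For $f\in\mathcal O$ put
\[
\mathcal V[f]:=\frac{f''(1)-f''(0)}{m[f]},\qquad\mathcal F(f):=-p\,(f/\varrho^2)^n\varrho^{2n}f''''+\mathcal V[f]f' .
\]
By Step 1, $\mathcal F:\mathcal O\to Y$ is smooth. Its derivative at $f$ is the sum of $\psi\mapsto-pf^n\psi''''$ and an operator into $Y$ that is bounded with respect to the $C^2$ norm.

The space $L^2(f^{-n}\dd h)$ is $Y$ with an equivalent norm. In it, $f^n\pd_h^4$ with domain $X$ is the nonnegative self-adjoint operator of the closed form $\int(\psi'')^2$ on $H^2_0$. Its graph norm is equivalent to $\|\cdot\|_X$, since $\|\psi''\|^2\le\|\psi\|_Y\|\varrho^n\psi''''\|$. The remaining operator has relative bound zero, because compactness gives $\|\psi\|_{C^2}\le\vep\|\psi\|_X+C_\vep\|\psi\|_Y$ for every $\vep>0$.

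So (L) applies. It gives $f\in C([t_0,t_0+\delta];\mathcal O)\cap C^1([t_0,t_0+\delta];Y)$ with
\[
f_t=\mathcal F(f),\qquad f(t_0)=v(t_0,\xi_0+\cdot).
\]

\medskip
{\bf Step 3. Return to the circle.}
Define $\xi$ by $\dot\xi=\mathcal V[f]$ and $\xi(t_0)=\xi_0$. Let $m=m[f]$ and $G=f^{-1/p}$, and extend $f$ and $G$ periodically. Set
\[
\tilde v=f(\cdot-\xi)\in H^2(\T),\qquad\tilde\mu=G(\cdot-\xi)\dd h+m\delta_\xi,\qquad\tilde w=\Gamma*\tilde\mu .
\]
On $(0,1)$ we have $G_t=f''''+\dot\xi G_h$. Moreover $\int_0^1\varrho|G_t|\le C\|f_t\|_Y$, since $\varrho^{1-n}\in L^2$.

Let $\zeta\in C^\infty(\T)$ and $\psi(t,h)=\zeta(h+\xi)-\zeta(\xi)$. Then $|\psi|\le C\varrho$ and $\int\zeta\dd\tilde\mu=c_0\zeta(\xi)+\int_0^1\psi G$. We may therefore differentiate, and we get
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_\T\zeta\dd\tilde\mu
&=m\dot\xi\,\zeta'(\xi)+\dot\xi\int_0^1(\psi G)_h\dd h+\int_0^1\psi f''''\dd h\\
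&=\big(m\dot\xi-f''(1)+f''(0)\big)\zeta'(\xi)+\int_0^1\psi_{hh}f''\dd h\\
&=\int_\T\zeta''\,\tilde v_{hh}\dd h .
\end{align*}
Here we used that $\psi G$ and $\psi f'''$ vanish at both endpoints, by $p>2$ and \eqref{third}.

It follows that $\tilde w_t=\tilde v_{hh}$, and this function is continuous in $t$ with values in $U$. Also $\tilde v(\xi)=0$ and $\tilde w(t_0)=w(t_0)$. By Lemma \ref{lemsub} and uniqueness, $\tilde w=w$ on $[t_0,t_0+\delta]$. The definition of $\dot\xi$ now gives \eqref{law}.
\end{proof}

\subsection{Loss of positivity}

\begin{cor}\label{cormain}
Let $p>2$; in particular, let $p=3$.
\begin{enumerate}[(i)]
\item There is an open dense subset of $\K$ such that, for every datum in it, $\nu(t)$ is a nonzero Dirac mass for all $t$ in some interval.
\item Let $g_0>0$ be smooth with $\int_\T g_0=c_0$, and let $\vep>0$. There is a real-analytic slope $u^0>0$ with
\[
\int_\T\frac{\mathrm dh}{u^0}=c_0,\qquad\Big\|\frac1{u^0}-g_0\Big\|_{L^1}<\vep,
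\]
whose classical solution reaches zero at a time less than $\vep$. Its continuation has a Dirac mass on an interval of times.
\item There is $w^0\in D(\pd\phi)$ for which $v(t)\notin C^2(\T)$ on an interval of times. So $W^{2,\infty}$ cannot be replaced by $C^2$ in Theorem \ref{threg}.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{thform} to a model datum with $N=1$, and let $w^0\in\mathcal N$. By \eqref{wdiss}, there is $t_0\in S$ with
\[
\int_{\{v(t_0)>0\}}v^nv_{hhhh}^2\dd h<\infty .
\]
At this time $v$ is comparable to the squared distance from its single zero, and this zero carries a positive mass. Hence the hypotheses of Theorem \ref{thmove} hold. So every datum in $\mathcal N$ produces a Dirac mass on a time interval that begins before $T$.

We next approximate a smooth positive density $g_0$ of mass $c_0$ by model data. Let $0\le\chi_r\le1$ be a cutoff supported in $(-r,r)$ and equal to $1$ near $0$. Put
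\[
v_r=\chi_rh^2+(1-\chi_r)g_0^{-p}.
\]
For small $r$ we have $v_r\ge h^2$ on $(-r,r)$, so $v_r^{-1/p}\to g_0$ in $L^1$ as $r\to0$. Normalize $v_r^{-1/p}\dd h+r\delta_0$ to have mass $c_0$. The resulting measures define model data with one site, and they converge to $g_0\dd h$ in total variation. Since smooth positive densities are weak-$*$ dense among nonnegative measures of mass $c_0$, this proves (i).

For (ii), choose such a measure $\mu^*$ within $\vep/2$ of $g_0\dd h$ in total variation, and take $\mathcal N$ with $T<\vep$. Let $1/u^0$ be the convolution of $\mu^*$ with the heat kernel at a sufficiently small time. This function is positive and analytic, lies within $\vep$ of $g_0$ in $L^1$, and defines a datum in $\mathcal N$. The function $v$ is continuous, positive at $t=0$, and smooth where it is positive. So the solution is classical up to the first zero of $v$, and this zero occurs before $T$.

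For (iii), take $f_0=k\varrho^2(1+h)$, with $k$ so large that $m[f_0]>0$, and let $\mu^0=f_0^{-1/p}\dd h+m[f_0]\delta_0$. Then $f_0\in\mathcal O$, $f_0''(0)=2k$ and $f_0''(1)=4k$. By Theorem \ref{thmove}, the jump of $v_{hh}$ at $\xi(t)$ is nonzero for small $t$.
\end{proof}

\end{document}
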